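\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title[Dominated splitting from periodic data]{The sharp threshold for dominated splitting from periodic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeWitt and Gogolev constructed dominated splittings for H\"older cocycles whose periodic exponents are all sufficiently close to constant. We show that a splitting of index $k$ requires, besides a gap, control of only the sum of the top $k$ exponents, and we find exactly how much this sum may vary. For a $\beta$-H\"older cocycle with periodic gap $g$, the threshold is $\min\{\beta/2,g/2\}$ in dimension at least three and $\min\{\beta/2,\beta g/(\beta+g)\}$ in dimension two. There are counterexamples at the threshold for all values of the parameters. The variation may be measured modulo Birkhoff averages, so we also obtain a necessary and sufficient condition for domination in terms of periodic data.
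\end{abstract}

\maketitle

\section{Introduction}

Suppose that two Anosov diffeomorphisms are topologically conjugate and have conjugate derivatives at corresponding periodic points. The periodic data rigidity problem asks whether the conjugacy is smooth. Most approaches to it need matching dominated splittings for the two maps. These exist automatically when both maps are close to the same automorphism, but in general they have to be recovered from the periodic data. DeWitt and Gogolev \cite{DG} did this when the data is nearly constant. One consequence of our work is that no such restriction is needed.

\begin{theorem}\label{thm:anosov}
Let $f_1$ and $f_2$ be topologically conjugate, transitive, $C^{1+\textup{H\"older}}$ Anosov diffeomorphisms with equal Lyapunov exponents at corresponding periodic points. Then $Df_1$ and $Df_2$ have dominated splittings of exactly the same indices.
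\end{theorem}

Our main results concern cocycles. Throughout, $(\Sigma,\sigma)$ is a transitive, invertible subshift of finite type with the metric $\dist(x,y)=e^{-\min\{|i|:\,x_i\ne y_i\}}$. For a continuous $A\colon\Sigma\to\GL(d,\R)$ put $A^n(x)=A(\sigma^{n-1}x)\cdots A(x)$. A \emph{dominated splitting of index $k$} is a continuous invariant splitting $\R^d=E_x\oplus F_x$ with $\dim E_x=k$ such that, for some $C>0$ and $\tau<1$,
\[
\|A^n(x)|_{F_x}\|\cdot\|(A^n(x)|_{E_x})^{-1}\|\le C\tau^n\qquad(x\in\Sigma,\ n\ge0).
\]

If $p$ has period $n$, let $e^{n\lambda_1(p)}\ge\dots\ge e^{n\lambda_d(p)}$ be the moduli of the eigenvalues of $A^n(p)$. Put $L_k(p)=\lambda_1(p)+\dots+\lambda_k(p)$, with $L_0=0$, and write $\bar\phi(p)$ for the average of a function $\phi$ over the orbit of $p$. For $1\le k<d$ we define the \emph{gap} and the \emph{width} of the periodic data at index $k$ by
\begin{align*}
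g_k(A)&=\inf_p\big(\lambda_k(p)-\lambda_{k+1}(p)\big),\\
w_k(A)&=\inf_{\phi\in C(\Sigma)}\Big[\sup_p\big(L_k(p)-\bar\phi(p)\big)-\inf_p\big(L_k(p)-\bar\phi(p)\big)\Big],
\end{align*}
where $p$ runs over the periodic points. In particular, $w_k(A)\le w$ if all the numbers $L_k(p)$ lie in an interval of length $w$. For $g,\beta>0$ set
\[
\Theta_d(g,\beta)=
\begin{cases}
\min\left\{\dfrac\beta2,\ \dfrac{\beta g}{\beta+g}\right\},& d=2,\\[3mm]
\min\left\{\dfrac\beta2,\ \dfrac g2\right\},& d\ge3.
\end{cases}
\]
We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $A\colon\Sigma\to\GL(d,\R)$ be $\beta$-H\"older, where $\beta>0$. If $g_k(A)>0$ and
\[
w_k(A)<\Theta_d(g_k(A),\beta),
\]
then $A$ has a dominated splitting of index $k$.
\end{theorem}

There is no bunching assumption, and the individual exponents may vary by any amount. The threshold is optimal for all values of the parameters, and the inequality must be strict.

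\begin{theorem}\label{thm:sharp}
Let $1\le k<d$ and $g,\beta>0$. Over the full shift on two symbols there is a $\beta$-H\"older $\GL(d,\R)$ cocycle $A$ such that $g_k(A)=g$, all the numbers $L_k(p)$ lie in a closed interval of length $\Theta_d(g,\beta)$, and $A$ has no dominated splitting of index $k$.
\end{theorem}

H\"older continuity cannot be replaced by a subexponential modulus of continuity, even when the width is zero (Remark~\ref{rem:modulus}). Finally, a dominated cocycle has positive gap and zero width, so the hypothesis of Theorem~\ref{thm:main} is also necessary. For an invariant probability measure $\mu$, put $L_k(\mu)=\lim_n\frac1n\int\log\|\Lambda^kA^n\|\,d\mu$.

\begin{corollary}\label{cor:iff}
For a H\"older cocycle $A\colon\Sigma\to\GL(d,\R)$ the following are equivalent.
\begin{enumerate}
\item $A$ has a dominated splitting of index $k$.
\item $g_k(A)>0$, and there is a continuous $\phi$ with $L_k(p)=\bar\phi(p)$ for all periodic $p$.
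\item $g_k(A)>0$, and $\mu\mapsto L_k(\mu)$ is weak$^*$ continuous on the space of all invariant probability measures.
\end{enumerate}
\end{corollary}

\subsection{Applications to narrow periodic data}
Following \cite{DG}, we call the periodic data \emph{$\delta$-narrow} around $c_1\ge\dots\ge c_d$ if $|\lambda_i(p)-c_i|\le\delta$ for all $i$ and $p$. Write $G_k=c_k-c_{k+1}$. When $G_k>0$, Theorems~1.2 and~1.3 of \cite{DG} give a splitting of index $k$ for $\delta=0$ and for sufficiently small $\delta$, respectively. We obtain the following values.

\begin{corollary}\label{cor:narrow}
Let $A$ be $\beta$-H\"older with $\delta$-narrow periodic data around $c_1\ge\dots\ge c_d$. Each of the following conditions implies that $A$ has a dominated splitting of index $k$:
\begin{enumerate}
\item $4\delta\min\{k,d-k\}<\min\{G_k,\beta\}$;
\item $4\delta<\min\{G_1,\dots,G_{d-1},\beta\}$;
\item $d=2$, $k=1$ and $\delta<\min\{G_1/2,\beta/4\}$.
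\end{enumerate}
On the other hand, for every center and every $k$ there is a $\beta$-H\"older cocycle over the full $2$-shift that is $\min\{G_k/2,\beta/4\}$-narrow and has no dominated splitting of index $k$.
\end{corollary}

Thus the optimal bound on $\delta$ is $\min\{G_1/2,\beta/4\}$ in dimension two. In any dimension it is $\beta/4$ if all the gaps $G_i$ are at least $\beta$, or if $k\in\{1,d-1\}$ and $G_k\ge\beta$. Item (3) comes from the next statement.

\begin{corollary}\label{cor:two}
Let $A\colon\Sigma\to\GL(2,\R)$ be $\beta$-H\"older, and suppose that $0<g_-\le\lambda_1(p)-\lambda_2(p)\le g_+$ for every periodic $p$. If $g_+-g_-<\beta$, then $A$ has a dominated splitting.
\end{corollary}

\subsection{Applications to smooth rigidity}
Call an Anosov diffeomorphism $f$ of $\TT^3$ \emph{absolutely partially hyperbolic} if its unstable bundle is a sum $E^{wu}\oplus E^{uu}$ of continuous invariant line fields and, for some $C>0$ and $1<\nu_1<\nu_2$,
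\[
\|Df^n|_{E^{wu}_x}\|\le C\nu_1^n,\qquad \|Df^n|_{E^{uu}_x}\|\ge C^{-1}\nu_2^n\qquad(x\in\TT^3,\ n\ge0).
\]
Combining Theorem~\ref{thm:anosov} with a theorem of Gogolev and Guysinsky \cite{GG}, we remove the narrowness hypothesis from \cite[Thm.~1.5]{DG}.

\begin{corollary}\label{cor:T3}
Let $f_1,f_2$ be $C^2$ Anosov diffeomorphisms of $\TT^3$, conjugate by a homeomorphism $h$ homotopic to the identity. Suppose that $D_pf_1^n$ and $D_{h(p)}f_2^n$ are conjugate whenever $f_1^np=p$. If $f_1$ is absolutely partially hyperbolic, then $h$ is $C^{1+\textup{H\"older}}$.
\end{corollary}

\subsection{Relationship to prior work}
The closest earlier work is \cite{DG}. Backes \cite{Ba25} extended it to operator cocycles, and Kalinin and Sadovskaya \cite{KS} applied it to cohomology and rigidity. Both papers keep the assumption of constant or sufficiently narrow data. As reported in \cite{DG,Bo}, Guysinsky obtained the two-dimensional result independently, and according to \cite{DG} his methods also bear on cocycles that are nearly fiber bunched. We have not seen that work, and it may overlap with Corollary~\ref{cor:two}.

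A second line of work assumes only that $g_k(A)>0$ but restricts the class of cocycles. It covers locally constant cocycles (Kassel and Potrie \cite{KP}), typical fiber bunched cocycles (Park \cite{Pa}), strongly bunched cocycles (Backes \cite{Ba26}), and fiber bunched $\mathrm{SL}(2,\R)$ cocycles (Velozo Ruiz \cite{VR}). The last of these is the case $g_+<\beta$ of Corollary~\ref{cor:two}. We do not reprove the others for $d\ge3$.

Velozo Ruiz \cite{VR} also showed that a gap alone does not suffice, and Bochi \cite{Bo} showed that constant data does not suffice for merely continuous cocycles. Our examples borrow from \cite{VR} the exchange of two coordinate axes along a single orbit. The first one also uses nonnegative matrices, as Bochi does.

One discrepancy should be pointed out. The sketch in \cite[Sec.~3.1]{DG} (arXiv version) reaches an explicit condition for $d=2$ that allows $\delta=\beta/4$ when $G_1>4\beta$. By Corollary~\ref{cor:narrow}, that condition is not sufficient. A periodic orbit that shadows $n$ steps in each direction has period about $2n$, and the sketch appears to use $n$ for this period. The qualitative theorems of \cite{DG} are not affected.

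\subsection{Remarks on the proof}
As in \cite{DG}, we combine Kalinin's growth estimate with shadowing in order to verify the criterion of Bochi and Gourmelon. There, the two orbits are compared only on a short central part of the shadowing segment. We compare them along the whole segment. This gives a lower bound not for the norm of a product, but for a \emph{relaxed norm} $\Phi$, in which factors may be discarded from either end at a fixed cost per factor.

The main new step, Proposition~\ref{prop:criterion}, says that it is enough to check the Bochi--Gourmelon criterion for relaxed norms. To prove it, we bound the mixed second difference of $\log\Phi$ in the two endpoints by a summable error. Summing shows that $\Phi$ is almost supermultiplicative, and then discarding many factors is never profitable.

\section{Preliminaries}

Below, $C$ denotes a positive constant that may change from line to line. It never depends on the point of $\Sigma$ or on the time interval under consideration.

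\subsection{Subshifts of finite type}
By transitivity there is an $\ell$ with the following \emph{closing property}. For every $x\in\Sigma$ and all integers $s\le t$, there is a periodic point $p$, with a period between $t-s$ and $t-s+\ell$, such that $p_i=x_i$ for $s\le i<t$. We say that $p$ \emph{closes} $x$ on $[s,t]$. In this case
\begin{equation}\label{eq:close}
\dist(\sigma^ix,\sigma^ip)\le e^{-\min\{i+1-s,\;t-i\}}\qquad(s\le i<t).
\end{equation}

\subsection{Singular values}
We write $\sigma_1\ge\sigma_2\ge\cdots$ for singular values. Recall that $\|\Lambda^kY\|=\sigma_1(Y)\cdots\sigma_k(Y)$ and that $\sigma_2(\Lambda^kY)/\sigma_1(\Lambda^kY)=\sigma_{k+1}(Y)/\sigma_k(Y)$.

\begin{theorem}[{\cite[Thm.~A]{BG}}]\label{thm:BG}
A continuous invertible linear cocycle $A$ over a homeomorphism of a compact metric space has a dominated splitting of index $k$ if and only if there are $C>0$ and $\tau<1$ such that $\sigma_{k+1}(A^n(x))\le C\tau^n\sigma_k(A^n(x))$ for all $x$ and all $n\ge0$.
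\end{theorem}

In particular, for any continuous $\phi$, the cocycle $A$ has a dominated splitting of index $k$ if and only if $e^{-\phi}\Lambda^kA$ has one of index $1$. We will also use an elementary inequality in the spirit of the avalanche principle of Goldstein and Schlag \cite{GS}.

\begin{lemma}\label{lem:three}
For linear maps $X,Y,Z$ of a Euclidean space,
\[
\|XY\|\,\|YZ\|\le\|XYZ\|\,\|Y\|+\|X\|\,\|\Lambda^2Y\|\,\|Z\|.
\]
\end{lemma}

\begin{proof}
Choose unit vectors with $\langle u,XYv\rangle=\|XY\|$ and $\langle u',YZv'\rangle=\|YZ\|$. The claim follows from the identity
\[
\langle u,XYv\rangle\langle u',YZv'\rangle-\langle u,XYZv'\rangle\langle u',Yv\rangle
=\big\langle X^*u\wedge u',\ \Lambda^2Y(v\wedge Zv')\big\rangle.\qedhere
\]
\end{proof}

\subsection{Periodic data}
Upper bounds pass from periodic orbits to all orbits by a theorem of Kalinin.

\begin{theorem}[{\cite[Thm.~1.3]{Ka}}]\label{thm:Kal}
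Let $B\colon\Sigma\to\GL(D,\R)$ be H\"older, with top exponent at most $\chi$ at every periodic point. Then for each $\eps>0$ there is $C$ such that $\|B^n(x)\|\le Ce^{(\chi+\eps)n}$ for all $x$ and all $n\ge0$.
\end{theorem}

\begin{remark}\label{rem:necessary}
By the spectral radius formula, $L_i(p)=\lim_n\frac1n\log\|\Lambda^iA^n(p)\|$. Suppose that $A$ has a dominated splitting $E\oplus F$ of index $k$. Then $g_k(A)>0$ by Theorem~\ref{thm:BG}. The angle between $E$ and $F$ is bounded below, so $\|\Lambda^kA^n(x)\|$ is uniformly comparable to the Jacobian of $A^n(x)|_{E_x}$. Hence, if $\phi(x)$ is the logarithm of the Jacobian of $A(x)|_{E_x}$, then $L_k(\mu)=\int\phi\,d\mu$ for every invariant $\mu$. In particular $L_k(p)=\bar\phi(p)$ and $w_k(A)=0$. This argument works over any compact base.
\end{remark}

\section{Proof of the existence of a splitting}

\subsection{A criterion in terms of relaxed norms}
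Let $B\colon\Sigma\to\GL(D,\R)$, $D\ge2$, be a continuous cocycle such that
\begin{equation}\label{eq:bounded}
\|B^n(x)\|\le K\qquad(x\in\Sigma,\ n\ge0).
\end{equation}
Fix $\gamma>0$. Given $x\in\Sigma$ and integers $s\le t$, write $B_{s,t}=B^{t-s}(\sigma^sx)$ and define
\begin{align*}
\Phi(s,t)&=\max_{s\le i\le j\le t}e^{-\gamma(i-s)-\gamma(t-j)}\,\|B_{i,j}\|,\\
\Psi(s,t)&=\max_{s\le i\le j\le t}e^{-\gamma(i-s)-\gamma(t-j)}\,\|\Lambda^2B_{i,j}\|.
\end{align*}
We omit $x$ from the notation. Since $B_{i,i}$ is the identity, we have $\Phi(s,s)=1$ and
\begin{equation}\label{eq:Psilower}
\Psi(s,t)\ge e^{-\gamma(t-s)}.
\end{equation}
It is also immediate from the definition that
\begin{equation}\label{eq:lip}
\Phi(s,t)\ge e^{-\gamma(i-s)-\gamma(t-j)}\,\Phi(i,j)\qquad(s\le i\le j\le t).
\end{equation}

\begin{lemma}\label{lem:cross}
For all $s\le t$,
\[
\Phi(s-1,t)\,\Phi(s,t+1)\le\Phi(s-1,t+1)\,\Phi(s,t)+K^2\,\Psi(s,t).
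\]
\end{lemma}

\begin{proof}
Suppose first that the maximum defining $\Phi(s-1,t)$ is attained on a subinterval of $[s,t]$. Then $\Phi(s-1,t)\le e^{-\gamma}\Phi(s,t)$. Since $\Phi(s,t+1)\le e^{\gamma}\Phi(s-1,t+1)$ by \eqref{eq:lip}, the inequality follows. The same argument applies if the maximum defining $\Phi(s,t+1)$ is attained on a subinterval of $[s,t]$.

Otherwise the two maxima are attained on intervals $[s-1,j]$ and $[i,t+1]$, with $j\le t$ and $i\ge s$. The left side of the inequality is then
\[
e^{-\gamma(i-s)-\gamma(t-j)}\,\|B_{s-1,j}\|\,\|B_{i,t+1}\|.
\]
If $j\le i$, this is at most $K^2e^{-\gamma(t-s)}$, and we conclude by \eqref{eq:Psilower}. If $i<j$, apply Lemma~\ref{lem:three} with $X=B_{j,t+1}$, $Y=B_{i,j}$ and $Z=B_{s-1,i}$ to get
\[
\|B_{s-1,j}\|\,\|B_{i,t+1}\|\le\|B_{s-1,t+1}\|\,\|B_{i,j}\|+K^2\|\Lambda^2B_{i,j}\|.
\]
Multiplying by $e^{-\gamma(i-s)-\gamma(t-j)}$ gives the claim.
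\end{proof}

\begin{proposition}\label{prop:criterion}
Assume \eqref{eq:bounded}, and suppose that there is $\eta>0$ such that
\begin{equation}\label{eq:relaxedgap}
\Psi(s,t)\le Ce^{-\eta(t-s)}\,\Phi(s,t)^2
\end{equation}
for all $x\in\Sigma$ and $s\le t$. Then $B$ has a dominated splitting of index $1$.
\end{proposition}

\begin{proof}
Put $F=\log\Phi$. Divide the inequality of Lemma~\ref{lem:cross} by $\Phi(s-1,t+1)\Phi(s,t)$, which is at least $e^{-2\gamma}\Phi(s,t)^2$ by \eqref{eq:lip}. Using \eqref{eq:relaxedgap} and $\log(1+u)\le u$, we obtain
\[
F(s-1,t)+F(s,t+1)-F(s-1,t+1)-F(s,t)\le Ce^{-\eta(t-s)}.
\]
Given $a\le b\le c$, sum this over $a<s\le b$ and $b\le t<c$. The left side telescopes in both variables, $F(b,b)=0$, and at most $N+1$ of the pairs $(s,t)$ have $t-s=N$. Therefore
\[
F(a,b)+F(b,c)-F(a,c)\le C\sum_{N\ge0}(N+1)e^{-\eta N}<\infty.
\]
In other words,
\begin{equation}\label{eq:super}
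\Phi(a,b)\,\Phi(b,c)\le C\,\Phi(a,c)\qquad(a\le b\le c).
\end{equation}
Moreover, \eqref{eq:Psilower} and \eqref{eq:relaxedgap} give
\begin{equation}\label{eq:half}
\Phi(a,b)\ge C^{-1}e^{-\gamma(b-a)/2}.
\end{equation}

Now let $[i,j]$ attain the maximum defining $\Phi(s,t)$, and let $r=(i-s)+(t-j)$ be the number of discarded factors. By \eqref{eq:super} and \eqref{eq:half},
\[
e^{-\gamma r}\Phi(i,j)\ge\Phi(s,t)\ge C^{-1}\Phi(s,i)\,\Phi(i,j)\,\Phi(j,t)\ge C^{-1}e^{-\gamma r/2}\,\Phi(i,j).
\]
So $r$ is bounded independently of $x,s,t$. Since $\|B(\cdot)^{-1}\|$ is bounded, it follows that $\Phi(s,t)\le\|B_{i,j}\|\le C\|B_{s,t}\|$. Consequently
\[
\frac{\sigma_2(B_{s,t})}{\sigma_1(B_{s,t})}=\frac{\|\Lambda^2B_{s,t}\|}{\|B_{s,t}\|^2}\le C\,\frac{\Psi(s,t)}{\Phi(s,t)^2}\le Ce^{-\eta(t-s)},
\]
and Theorem~\ref{thm:BG} applies.
\end{proof}

\subsection{Shadowing and the main theorem}
We write $\lambda_i^B(p)$ for the periodic exponents of $B$. They are bounded uniformly in $p$.

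\begin{lemma}\label{lem:closing}
Suppose that $B$ is $\beta$-H\"older, satisfies \eqref{eq:bounded}, and that $\gamma<\beta$. If $p$ closes $x$ on $[s,t]$, then
\[
e^{(t-s)\lambda_1^B(p)}\le C\,\Phi(s,t).
\]
\end{lemma}

\begin{proof}
Write $P_{i,j}=B^{j-i}(\sigma^ip)$ and $E_i=B(\sigma^ip)-B(\sigma^ix)$, and let $m=\lfloor(s+t)/2\rfloor$. By \eqref{eq:close}, we have $\|E_i\|\le Ce^{-\beta(i+1-s)}$ for $s\le i<m$, and $\|E_i\|\le Ce^{-\beta(t-i)}$ for $m\le i<t$. Telescoping on each half gives
\[
P_{s,m}=\sum_{i=s}^mB_{i,m}U_i,\qquad P_{m,t}=\sum_{j=m}^tV_jB_{m,j},
\]
where $U_s=V_t=I$, $U_i=E_{i-1}P_{s,i-1}$ for $i>s$, and $V_j=P_{j+1,t}E_j$ for $j<t$. By \eqref{eq:bounded}, $\|U_i\|\le Ce^{-\beta(i-s)}$ and $\|V_j\|\le Ce^{-\beta(t-j)}$. Hence
\[
\|P_{s,t}\|\le\sum_{i=s}^m\sum_{j=m}^t\|V_j\|\,\|B_{i,j}\|\,\|U_i\|
\le C\,\Phi(s,t)\Big(\sum_{r\ge0}e^{-(\beta-\gamma)r}\Big)^2.
\]
The point $p$ has a period $n$ with $0\le n-(t-s)\le\ell$, and $e^{n\lambda_1^B(p)}\le\|P_{s,s+n}\|\le K\|P_{s,t}\|$. The lemma follows.
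\end{proof}

The next proposition contains the case $d\ge3$ of Theorem~\ref{thm:main}. Its second hypothesis is a little weaker than a gap of size $g$, which will be useful for narrow data.

\begin{proposition}\label{prop:refined}
Let $A\colon\Sigma\to\GL(d,\R)$ be $\beta$-H\"older and let $1\le k<d$. Suppose that there are a continuous function $\phi$ and numbers $w,g$ with $0\le 2w<\min\{g,\beta\}$ such that, for every periodic $p$,
\[
-w\le L_k(p)-\bar\phi(p)\le0,\qquad L_{k-1}(p)+L_{k+1}(p)-2\bar\phi(p)\le-g.
\]
Then $A$ has a dominated splitting of index $k$.
\end{proposition}

\begin{proof}
Choose $\eps>0$ and $\gamma$ so that $w'=w+2\eps$ satisfies $2w'<\gamma<\min\{g,\beta\}$. Take a locally constant $\psi$ with $\eps\le\psi-\phi\le2\eps$, and put $B=e^{-\psi}\Lambda^kA$. This cocycle is $\beta$-H\"older. Its exponents satisfy $\lambda_1^B=L_k-\bar\psi$ and $\lambda_1^B+\lambda_2^B=L_{k-1}+L_{k+1}-2\bar\psi$, so
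\[
-w'\le\lambda_1^B(p)\le-\eps,\qquad\lambda_1^B(p)+\lambda_2^B(p)\le-g-2\eps.
\]
Theorem~\ref{thm:Kal}, applied to $B$ and to $\Lambda^2B$, gives \eqref{eq:bounded} and $\|\Lambda^2B^n(x)\|\le Ce^{-gn}$. Since $\gamma<g$, the latter implies $\Psi(s,t)\le Ce^{-\gamma(t-s)}$. Lemma~\ref{lem:closing} gives $\Phi(s,t)\ge C^{-1}e^{-w'(t-s)}$. Thus \eqref{eq:relaxedgap} holds with $\eta=\gamma-2w'$. By Proposition~\ref{prop:criterion}, $B$ has a dominated splitting of index $1$, and so $A$ has one of index $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $d\ge3$. By hypothesis there are $w<\frac12\min\{g_k(A),\beta\}$ and a continuous $\phi$ with $-w\le L_k-\bar\phi\le0$ at all periodic points. Then
\[
L_{k-1}+L_{k+1}-2\bar\phi=2(L_k-\bar\phi)-(\lambda_k-\lambda_{k+1})\le-g_k(A),
\]
and Proposition~\ref{prop:refined} applies.

Now let $d=2$ and $k=1$. Note that $\Theta_2(g_1(A),\beta)=\beta g_0/(\beta+g_0)$, where $g_0=\min\{g_1(A),\beta\}$. We may therefore choose $g$, $\gamma$ and $w$ with
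\[
0<g\le g_1(A),\qquad g\le\gamma<\beta,\qquad w_1(A)<w<\frac{\gamma g}{\gamma+g}.
\]
Locally constant functions are dense in $C(\Sigma)$. Hence there are a locally constant $\psi$ and $\eps>0$ such that $B=e^{-\psi}A$ satisfies $-w\le\lambda_1^B(p)\le-\eps$ for all periodic $p$. Also $\lambda_1^B+\lambda_2^B\le2\lambda_1^B-g$. As before, Theorem~\ref{thm:Kal} and Lemma~\ref{lem:closing} give \eqref{eq:bounded} together with
\begin{equation}\label{eq:twobounds}
|\det B^n(x)|\le Ce^{-gn},\qquad\Phi(s,t)\ge C^{-1}e^{-w(t-s)}.
\end{equation}

Let $[i,j]$ attain the maximum defining $\Psi(s,t)$. Put $N=t-s$, $n=j-i$ and $r=N-n$, so that $\Psi(s,t)=e^{-\gamma r}|\det B_{i,j}|$. By \eqref{eq:twobounds},
\begin{equation}\label{eq:first}
\Psi(s,t)/\Phi(s,t)^2\le Ce^{2wN-gn-\gamma r}.
\end{equation}
For a second estimate, let $p$ close $x$ on $[i,j]$. The function $\log|\det B|$ is H\"older, so by \eqref{eq:close} its sums over $[i,j)$ along the orbits of $x$ and $p$ differ by a bounded amount. Using Lemma~\ref{lem:closing} and then \eqref{eq:lip}, we get
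\[
|\det B_{i,j}|\le Ce^{n(\lambda_1^B(p)+\lambda_2^B(p))}\le Ce^{-gn}\Phi(i,j)^2\le Ce^{-gn+2\gamma r}\Phi(s,t)^2.
\]
Thus
\begin{equation}\label{eq:second}
\Psi(s,t)/\Phi(s,t)^2\le Ce^{-gn+\gamma r}.
\end{equation}
Let $\theta=(\gamma+g)/(2\gamma)\in(0,1]$. Raise \eqref{eq:first} to the power $\theta$ and \eqref{eq:second} to the power $1-\theta$, and multiply. Since $(2\theta-1)\gamma=g$, the result is
\[
\Psi(s,t)/\Phi(s,t)^2\le Ce^{-(g-2\theta w)N}.
\]
Our choice of $w$ gives $g-2\theta w>0$, so Proposition~\ref{prop:criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
By Remark~\ref{rem:necessary}, (1) implies (2) and (3). By Theorem~\ref{thm:main}, it remains to see that each of (2) and (3) gives $w_k(A)=0$. This is clear for (2). For (3), put $\phi_j=2^{-j}\log\|\Lambda^kA^{2^j}\|$. By submultiplicativity, the continuous functions $\mu\mapsto\int\phi_j\,d\mu$ decrease to $L_k(\mu)$. If the limit is continuous, then the convergence is uniform by Dini's theorem. In particular $\sup_p|L_k(p)-\bar\phi_j(p)|\to0$.
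\end{proof}

\subsection{Narrow periodic data}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Take $\phi=\frac12(\log|\det A|+g_+)$. Then $L_1-\bar\phi=\frac12(\lambda_1-\lambda_2-g_+)$ and $L_0+L_2-2\bar\phi=-g_+$. Proposition~\ref{prop:refined} applies with $w=\frac12(g_+-g_-)$ and $g=g_+$.
\end{proof}

\begin{proof}[Proof of sufficiency in Corollary~\ref{cor:narrow}]
Suppose that, for some $j\ne k$ with $0\le j\le d$, there is a continuous $\phi_j$ with $L_j=\bar\phi_j$ at all periodic points. Put $m=|k-j|$ and $S_i=c_1+\dots+c_i$. Narrowness gives
\[
|L_i(p)-\bar\phi_j(p)-(S_i-S_j)|\le|i-j|\,\delta\qquad(0\le i\le d).
\]
Let $\phi=\phi_j+S_k-S_j+m\delta$. Since $|k-1-j|+|k+1-j|=2m$, we find
\[
-2m\delta\le L_k-\bar\phi\le0,\qquad L_{k-1}+L_{k+1}-2\bar\phi\le-G_k.
\]
By Proposition~\ref{prop:refined}, there is a splitting of index $k$ if $4m\delta<\min\{G_k,\beta\}$.

We may always take $j=0$ with $\phi_0=0$, or $j=d$ with $\phi_d=\log|\det A|$. This proves (1). For (2), use induction on $k$ with $j=k-1$; the function $\phi_{k-1}$ is supplied by Remark~\ref{rem:necessary}. For (3), apply Corollary~\ref{cor:two} with $g_\pm=G_1\pm2\delta$.
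\end{proof}

\subsection{Cocycles over hyperbolic sets}
The gap and the width are defined in the same way over other base systems.

\begin{theorem}\label{thm:general}
Let $X$ be a transitive, locally maximal hyperbolic set of a diffeomorphism $f$, with $\|Df^n|_{E^s}\|,\|Df^{-n}|_{E^u}\|\le Ce^{-\chi n}$ for some $\chi>0$. Let $\mathcal A$ be an invertible $\alpha$-H\"older cocycle over $f|_X$ on an $\alpha$-H\"older vector bundle of rank $d$. If $g_k(\mathcal A)>0$ and $w_k(\mathcal A)<\Theta_d(g_k(\mathcal A),\alpha\chi)$, then $\mathcal A$ has a dominated splitting of index $k$.
\end{theorem}

\begin{proof}
Choose $\chi'<\chi$ for which the inequality still holds. A sufficiently fine Markov partition \cite{Bow} gives a transitive subshift of finite type $\Sigma$ and a surjective semiconjugacy $\pi\colon\Sigma\to X$ with $\dist(\pi x,\pi y)\le C\dist(x,y)^{\chi'}$. Trivializing the bundle over each rectangle turns the pullback of $\mathcal A$ into an $\alpha\chi'$-H\"older map $A\colon\Sigma\to\GL(d,\R)$. Periodic points of $\Sigma$ project to periodic points with the same exponents, so $g_k(A)\ge g_k(\mathcal A)$ and $w_k(A)\le w_k(\mathcal A)$. By Theorem~\ref{thm:main}, $A$ satisfies the singular value condition of Theorem~\ref{thm:BG}. Since $\pi$ is onto, so does $\mathcal A$.
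\end{proof}

\section{Examples at the threshold}

In this section $\Sigma=\{0,1\}^{\mathbb Z}$. A \emph{block} of a sequence is a subword $0^n1^m$, with $n,m\ge1$, that is preceded by $1$ and followed by $0$. Apart from the two fixed points, every periodic sequence is a concatenation of blocks. Let $z$ be the point with $z_i=0$ for $i<0$ and $z_i=1$ for $i\ge0$. In both examples, domination fails along the orbit of $z$.

\subsection{Dimension two}

\begin{proposition}\label{prop:ex2}
Let $a,b,\beta>0$. There is a $\beta$-H\"older $A\colon\Sigma\to\GL(2,\R)$ with the following properties.
\begin{enumerate}
\item The exponents at the two fixed points are $(0,-a)$ and $(0,-b)$.
\item If one period of $p$ has length $N$ and consists of the blocks $0^{n_i}1^{m_i}$, then
\[
-\sum_i\min\{an_i,\beta n_i,\beta m_i\}\le N\lambda_1(p)\le0,\qquad NL_2(p)=-\sum_i(an_i+bm_i).
\]
\item For $n,m\ge1$, the singular values of $A^{n+m}(\sigma^{-n}z)$ are $e^{-an}$ and $e^{-bm}$. In particular, $A$ has no dominated splitting.
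\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\kappa\ge1$ with $e^{-a-b}(1+\kappa)\le\kappa$. Then choose $r_0\ge1$ with $e^{-\beta r_0}+(1+\kappa)e^{-ar_0}\le1$. Put $D_0=\diag(1,e^{-a})$, $D_1=\diag(1,e^{-b})$, and
\[
R=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad T_r=\begin{pmatrix}e^{-\beta r}&1\\1&0\end{pmatrix}\quad(r_0\le r\le\infty).
\]
Let $r(x)\in\{0,1,\dots,\infty\}$ be the supremum of those $r\ge0$ for which $x_i=z_i$ whenever $-r\le i<r$. Define
\[
A(x)=\begin{cases}
D_1T_{r(x)}&\text{if }r(x)\ge r_0,\\
D_0R&\text{if }x_{-1}x_0=10,\\
D_{x_0}&\text{otherwise.}
\end{cases}
\]
If $x_i=y_i$ for $|i|<N$, then either $r(x)=r(y)$ or both are at least $N-1$. So $A$ is $\beta$-H\"older. Property (1) is clear, and the formula for $L_2$ holds because $|\det R|=|\det T_r|=1$.

With $r=\min\{n,m\}$, the product along a block $0^n1^m$ is
\[
\begin{pmatrix}e^{-\beta r}+e^{-an}&e^{-an}\\e^{-bm}&0\end{pmatrix}\ \text{ if }r\ge r_0,
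\qquad
\begin{pmatrix}1&0\\e^{-an-bm}&e^{-an-bm}\end{pmatrix}\ \text{ if }r<r_0.
\]
Each such matrix $W$ is nonnegative. By the choice of $\kappa$ and $r_0$, it satisfies $Wv\le v$ entrywise for $v=(1,\kappa)^{\mathsf T}$. Hence any product of these matrices has spectral radius at most $1$. By nonnegativity, the spectral radius is also at least the product of the upper left entries. The upper left entry of $W$ is at least $e^{-\min\{an,\beta n,\beta m\}}$, which proves (2).

Finally, $A^{n+m}(\sigma^{-n}z)=D_1^mT_\infty D_0^n$ is antidiagonal with entries $e^{-an}$ and $e^{-bm}$. For $m=\lceil an/b\rceil$, the ratio $\sigma_2/\sigma_1$ is at least $e^{-b}$. By Theorem~\ref{thm:BG}, there is no dominated splitting.
\end{proof}

\begin{remark}\label{rem:modulus}
Let $\eps_r$ decrease to $0$ with $r^{-1}\log\eps_r\to0$. Repeat the construction with $a=b=1$ and with $\eps_r$ in place of $e^{-\beta r}$, increasing $r_0$ so that $\eps_r\ge e^{-r/2}$ for $r\ge r_0$. The resulting $A$ is not dominated, and $\|A(x)-A(y)\|\le C\eps_{N-1}$ when $\dist(x,y)\le e^{-N}$. The same proof gives $-\frac14\le\lambda_1(p)\le0$, so all periodic gaps lie in $[\frac12,1]$.

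We claim that $w_1(A)=0$. For $j\ge r_0$, let $A_j$ be defined with $\eps_{\min\{r,j\}}$ in place of $\eps_r$. It is locally constant, hence $1$-H\"older, and obeys the same bounds. By Corollary~\ref{cor:two} it is dominated, so $w_1(A_j)=0$. The block matrices $W$ of $A$ and $W_j$ of $A_j$ agree when $r\le j$, and satisfy $W\le W_j\le\eps_r^{-1}W$ entrywise when $r>j$. A block has length at least $2r$, so the top periodic exponents of $A$ and $A_j$ differ by at most $\sup_{r>j}|\log\eps_r|/(2r)$. This tends to $0$, which proves the claim.
\end{remark}

\subsection{Dimension three}
A third coordinate lets us exchange two slowly separating directions without closing the periodic gap. At the end of each block, one direction in the plane that they span is traded for the strongly contracted third direction. Exponentially small corrections then make every block product exactly triangular.

\begin{proposition}\label{prop:ex3}
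Let $0<g\le\beta$. There is a $\beta$-H\"older $A\colon\Sigma\to\GL(3,\R)$ with $g_1(A)=g$ and $-g/2\le\lambda_1(p)\le0$ for all periodic $p$, which has no dominated splitting of index $1$.
\end{proposition}

\begin{proof}
Let $D=\diag(1,e^{-g},e^{-g-2\beta})$, and let $T$ exchange $e_1$ with $e_2$ and fix $e_3$. Put $u=e_1+e_2$ and $v=e_1-e_2$. For $n,m\ge1$ set
\[
\eps=e^{-\beta(n+m)},\quad\rho=e^{-g(n+m)},\quad\xi=\frac{e^{-gm}+e^{-gn}}2,\quad\zeta=\frac{e^{-gm}-e^{-gn}}2.
\]
Then $\xi^2-\zeta^2=\rho$, and $W=D^mTD^n$ satisfies
\[
Wu=\xi u-\zeta v,\qquad Wv=\zeta u-\xi v,\qquad W^2v=\rho v,\qquad We_3=\eps^2\rho\,e_3.
\]
Define the following matrices by their columns:
\begin{align*}
P_{n,m}&=\big(e_3+\eps Wv\ \big|\ u\ \big|\ v\big),&P_\infty&=\big(e_3\ \big|\ u\ \big|\ v\big),\\
Q_{n,m}&=\big(v+\eps e_3\ \big|\ u+\eps\zeta\xi^{-1}e_3\ \big|\ e_3\big),&Q_\infty&=\big(v\ \big|\ u\ \big|\ e_3\big).
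\end{align*}
All four have determinant $\pm2$. Since $|\zeta|\le\xi\le1$, we have
\begin{equation}\label{eq:PQ}
\|P_{n,m}-P_\infty\|+\|Q_{n,m}^{-1}-Q_\infty^{-1}\|\le Ce^{-\beta(n+m)}.
\end{equation}
Comparing columns, with the help of the formulas for $W$, gives
\begin{equation}\label{eq:triangular}
WP_{n,m}=Q_{n,m}\begin{pmatrix}\eps\rho&-\zeta&-\xi\\0&\xi&\zeta\\0&0&\eps\rho/\xi\end{pmatrix}.
\end{equation}

Define $A(x)=Q(x)^{-1}D\,T(x)P(x)$, where each of $P(x)$, $T(x)$, $Q(x)$ is the identity except in the following cases.
\begin{itemize}
\item If $x_{-1}x_0=01$, then $T(x)=T$.
\item If $x_{-1}x_0=10$, then $P(x)=P_{n,m}$ when a block $0^n1^m$ begins at position $0$, and $P(x)=P_\infty$ when no block does.
\item If $x_0x_1=10$, then $Q(x)=Q_{n,m}$ when a block $0^n1^m$ ends at position $0$, and $Q(x)=Q_\infty$ when no block does.
\end{itemize}
A block of length less than $N$ that begins or ends at position $0$ is determined by the coordinates $|i|<N$. So \eqref{eq:PQ} shows that $A$ is $\beta$-H\"older.

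At both fixed points $A=D$, so there $\lambda_1=0$ and $\lambda_1-\lambda_2=g$. The product along a block $0^n1^m$ is $Q_{n,m}^{-1}WP_{n,m}$, which is the triangular matrix in \eqref{eq:triangular}. Its middle diagonal entry satisfies $\rho^{1/2}\le\xi\le1$. Since $\eps\le\rho\le\xi^2$, the other two satisfy $\eps\rho\le\eps\rho/\xi\le\rho\,\xi$. Multiplying over the blocks of a periodic orbit gives $-g/2\le\lambda_1(p)\le0$ and $\lambda_1(p)-\lambda_2(p)\ge g$.

Finally, $A^{2n}(\sigma^{-n}z)=D^nTD^n$ has $\sigma_1=\sigma_2=e^{-gn}$. So there is no dominated splitting of index $1$.
\end{proof}

\subsection{Proofs of optimality}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $d=2$, use Proposition~\ref{prop:ex2} with $a=g$ and $b=g+2\beta$. With $g_0=\min\{g,\beta\}$ we have
\[
\min\{g_0n,\beta m\}\le\frac{\beta\cdot g_0n+g_0\cdot\beta m}{\beta+g_0}=\Theta_2(g,\beta)\,(n+m),
\]
so $-\Theta_2(g,\beta)\le\lambda_1(p)\le0$ for all periodic $p$. If $p$ is not fixed, then
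\[
N\big(\lambda_1(p)-\lambda_2(p)\big)=2N\lambda_1(p)-NL_2(p)\ge\sum_i\big(an_i+(b-2\beta)m_i\big)=gN.
\]
The gaps at the fixed points are $g$ and $g+2\beta$. Thus $g_1(A)=g$.

For $d\ge3$, start from this example if $g\ge\beta$, and from that of Proposition~\ref{prop:ex3} if $g<\beta$. In either case $\lambda_1(p)\in[-\Theta_d(g,\beta),0]$. Take the direct sum with $k-1$ copies of the scalar $e^M$, and with enough copies of $e^{-M}$ to reach dimension $d$. For large $M$, the top two exponents and singular values of the original example occupy positions $k$ and $k+1$. So the sum has the required properties.

This leaves only the case $g<\beta$ and $k=d-1$. Let $A$ be the $d$-dimensional example of index $1$, and put $A'=|\det A|^{1/(d-1)}(A^*)^{-1}$. Then $L_{d-1}$ for $A'$ equals $\lambda_1$ for $A$, and $g_{d-1}(A')=g_1(A)$. The ratio $\sigma_d/\sigma_{d-1}$ for the iterates of $A'$ equals the ratio $\sigma_2/\sigma_1$ for those of $A$. Hence $A'$ is the desired cocycle.
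\end{proof}

\begin{proof}[Proof of the last assertion of Corollary~\ref{cor:narrow}]
If $G_k\le\beta/2$, take the constant diagonal cocycle with exponents $c_i$, except that $c_k$ and $c_{k+1}$ are both replaced by their mean.

Otherwise use Proposition~\ref{prop:ex2} with $a=b=G_k+\beta/2$, so that $-\beta/2\le\lambda_1(p)\le0$ and $\lambda_2(p)=-a-\lambda_1(p)$. After multiplying the cocycle by $e^{c_k+\beta/4}$, its two exponents are within $\beta/4$ of $c_k$ and $c_{k+1}$, respectively. Take the direct sum with the scalars $e^{c_i}$, $i\ne k,k+1$. Putting the exponents in decreasing order does not increase their maximal deviation from the $c_i$, so the sum is $\beta/4$-narrow. Its $2n$-th iterate at $\sigma^{-n}z$ has $\sigma_k=\sigma_{k+1}=e^{n(c_k+c_{k+1})}$. So it has no dominated splitting of index $k$.
\end{proof}

\section{Application to Anosov diffeomorphisms}

\begin{proof}[Proof of Theorem~\ref{thm:anosov}]
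The gap and the width depend only on the periodic exponents and on orbit averages of continuous functions. The conjugacy preserves both, so $g_k(Df_1)=g_k(Df_2)$ and $w_k(Df_1)=w_k(Df_2)$. If one derivative cocycle has a dominated splitting of index $k$, then the common gap is positive and the common width is zero, by Remark~\ref{rem:necessary}. Theorem~\ref{thm:general} then gives a splitting of index $k$ for the other.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:T3}]
By \cite[Thm.~2]{GG}, the conclusion holds under the additional hypothesis that $f_2$ is also absolutely partially hyperbolic. We verify this hypothesis.

Anosov diffeomorphisms of tori are transitive, so Theorem~\ref{thm:anosov} gives a dominated splitting $E\oplus F$ of index $1$ for $Df_2$. Dominated splittings of different indices are nested. Hence the unstable bundle $E^u$ of $f_2$ is the sum of the lines $E^{uu}=E$ and $E^{wu}=F\cap E^u$. Let $\nu_1<\nu_2$ be the constants of $f_1$. Since the periodic data agree, every periodic measure $\mu$ of $f_2$ satisfies
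\[
\int\log\|Df_2|_{E^{wu}}\|\,d\mu\le\log\nu_1,\qquad\int\log\|Df_2|_{E^{uu}}\|\,d\mu\ge\log\nu_2.
\]
Periodic measures are dense, so this holds for every invariant $\mu$. By compactness, all sufficiently long Birkhoff averages of these two functions obey the same bounds, up to an arbitrarily small error. Thus $f_2$ is absolutely partially hyperbolic.
\end{proof}

\section{Remaining questions}

Theorems~\ref{thm:main} and~\ref{thm:sharp} determine the threshold in terms of gap and width completely. Narrowness constrains every exponent separately, and Corollary~\ref{cor:narrow} does not give the best $\delta$ for every center when $d\ge3$.

\begin{question}
What is the optimal $\delta$ for the remaining centers? In particular, is the factor $\min\{k,d-k\}$ in Corollary~\ref{cor:narrow}(1) needed?
\end{question}

In dimension two, Corollary~\ref{cor:two} covers narrow cocycles and fiber bunched cocycles at once.

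\begin{question}
For $d\ge3$, is there a sharp threshold for $w_k$, depending also on $\sup_p(\lambda_1(p)-\lambda_d(p))$, that yields both Theorem~\ref{thm:main} and the theorem of \cite{Ba26}?
\end{question}

\end{document}
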